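\documentclass[9pt,conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\viol}{\operatorname{viol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Polylogarithmic Controller Order for Single-Loop Multiobjective $H_2/H_\infty$ Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $H_2$ and $H_\infty$ specifications are combined, the optimal controller is in general irrational. We ask how many states a controller needs to come within $\eps$ of the optimum. For plants with one control input and one measurement, we prove that $O(\log^4(1/\eps))$ states suffice, for any number of $H_2$, $H_\infty$, passivity, robust performance and finite-horizon response specifications on arbitrary channels. The bound is polynomial in the size of the problem and polylogarithmic in its conditioning. If the constraints are strictly feasible, the controller meets them exactly. The proof needs no formula for the optimal controller. It rests on a B\'ezout-type bound for the nonlinear Riemann--Hilbert problem that expresses optimality. An example shows that order $\log^2(1/\eps)$ can be necessary, and that finite impulse response designs can need order $\eps^{-1/2}$.
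\end{abstract}

\section{Introduction}
A feedback loop is rarely designed for a single criterion. It must attenuate noise on average, tolerate model errors, and respect limits on sensitivity, actuator effort and transients. Taken one at a time, the $H_2$ and $H_\infty$ criteria lead to controllers with no more states than the plant \cite{dgkf}. This fails as soon as they are combined: Megretski \cite{megretski94} showed that an active $H_\infty$ constraint makes the $H_2$-optimal controller irrational.

The combined problem is still convex in the Youla parameter \cite{boyd}, so its limit of performance can be approached by controllers of growing order. What that limit means in practice depends on how fast the order must grow. We show that, for a single loop, it grows only polynomially in the number of digits of accuracy.

\subsection{Prior Works}
One line of work keeps the order of the plant by minimizing an upper bound on the cost or by imposing a common Lyapunov function \cite{bernstein,khargonekar,sgc}. These designs are conservative in general. A second line expands the Youla parameter in a prescribed basis, usually as a finite impulse response (FIR) \cite{boyd,scherer,hindi}. These designs converge to the optimum as the order tends to infinity. Bases with other pole locations, and rates in terms of their geometry, are studied in \cite{fisher}.

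Exact solutions are known in special cases. Malik, Kargin, Hajar and Hassibi \cite{malik} treat full-information control with one $H_\infty$ constraint, placed on the same channel as the $H_2$ cost. For scalar disturbances they describe the irrational optimum by a finite-dimensional parameter. They observe numerically that low-order approximants perform almost as well, but give no bound on the order required. That observation is our starting point. Megretski \cite{megretski13} solves a symmetric problem with two disc constraints by a conformal map. For general multidisk problems \cite{dym} and for robust performance \cite{dft,zames}, there are duality theories and optimality conditions but no closed form. To our knowledge, no order bound better than a power of $1/\eps$ has been published for the class considered here.

Several of our tools are classical. Monotonicity methods for nonlinear Riemann--Hilbert problems are developed in \cite{wolfersdorf,wegert}. Extremal analytic functions are continued by reflection in \cite{lempert}. Clustering poles at known singularities goes back to Newman \cite{newman} and Gonchar \cite{gonchar}. The new step is an a priori bound on the \emph{number} of singularities. It has the form of a B\'ezout estimate, as studied for entire functions in \cite{coman}.

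\subsection{Contributions}
\begin{enumerate}
\item[i.] \textit{A Universal Order Bound:} Whatever one single-loop controller achieves under frequency-domain linear matrix inequalities (LMIs) and convex quadratic constraints, a controller of order $(n+m)^C\log^4(\kappa/\eps)$ achieves to within $\eps$ (Theorem~\ref{thm:main}). Here $n$ is the degree of the data, $m$ is the total LMI size, and $\kappa$ measures conditioning.
\item[ii.] \textit{Exact Feasibility:} Under strict feasibility, the same order gives an $\eps$-optimal controller that violates no constraint (Corollary~\ref{cor:exact}).
\item[iii.] \textit{A Zero-Counting Theorem:} Polynomials evaluated along the solution of the smoothed optimality conditions have winding number $O(\log^2(1/\eps))$, provided they stay suitably away from zero (Theorem~\ref{thm:bezout}).
\item[iv.] \textit{Limits of the Bound:} The exponent $4$ cannot be lowered below $2$, FIR designs can be exponentially longer, and no bound polynomial in the number of loops is possible (Section~\ref{sec:lower}).
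\end{enumerate}

\section{Preliminaries}
\textit{Notations:} Transfer functions are written in the delay variable $z$, so that stable causal ones are analytic in the unit disc $\D$. The unit circle is $\T$, and $\int f$ is the mean of $f$ over $\T$. The scalar Hardy space is $H^2$, with norm $\|\cdot\|_2$. A transfer function is \emph{real} if its coefficients are real. A rational function is \emph{stable} if it has no poles in $\overline\D$, and its \emph{order} is its degree. We write $[\arg f]_\Gamma$ for the increment of the argument of $f$ along a counterclockwise arc $\Gamma$. For Hermitian $F$, let $\viol(F)=\max\{0,-\lambda_{\min}(F)\}$. The letter $C$ denotes absolute constants.

\subsection{Single-Loop Control}
Consider a stabilizable and detectable plant
\[
x_{t+1}=Ax_t+B_uu_t+B_ww_t,\qquad y_t=C_yx_t+D_ww_t,
\]
where $u_t$ and $y_t$ are scalars. The disturbance $w_t$ and the regulated outputs may have any dimension. The stabilizing linear time-invariant controllers are parameterized by one stable scalar function $q$, the Youla parameter \cite{boyd}. Every closed-loop transfer matrix has the form $T_q=T_1+qT_2$ with $T_1,T_2$ real, rational and stable. If $q$ has order $r$, the controller has at most $r+\dim x$ states. The full-information problem of \cite{malik} with scalar input and disturbance has the same form.

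\subsection{Multiobjective $H_2/H_\infty$ Control}
For $z\in\T$, $\xi\in\C$ and $q\in H^2$, define
\begin{align*}
F(z,\xi)&=F_0(z)+\xi F_1(z)+\bar\xi F_1(z)^*,\\
J_i(q)&=\int\big(a_i|q|^2+2\Re(b_iq)\big)+c_i .
\end{align*}

\begin{problem}[Multiobjective Design]\label{prob}
Minimize $J_0(q)$ over $q\in H^2$ subject to
\begin{equation}\label{eq:spec}
F(z,q(z))\succeq0\ \text{ a.e. on }\T,\qquad J_i(q)\le0\quad(i\ge1).
\end{equation}
\end{problem}

We say that the data have \emph{size} $(n,m,\kappa)$, where $n,m\ge1$ and $\kappa\ge2$, if the following hold.
\begin{itemize}
\item $F_0$ and $F_1$ are real $m\times m$ Laurent polynomials of degree at most $n$, and $F_0$ is Hermitian on $\T$.
\item For some $\omega$ with $1/\kappa\le\omega\le1$ on $\T$, the functions $\omega$, $\omega a_i$ and $\omega b_i$ are all real Laurent polynomials of degree at most $n$. Also $a_i\ge0$ on $\T$ and $c_i\in\mathbb{R}$.
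\item $\|F_0\|$, $\|F_1\|$, $a_i$, $|b_i|$ and $|c_i|$ are at most $\kappa$ on $\T$.
\end{itemize}
The number of functionals $J_i$ is not restricted.

The functionals $J_i$ cover squared $H_2$ norms $\|T_q\|_2^2$ and, with $a_i=0$, samples of impulse and step responses. After multiplication by a positive common denominator, the LMI covers passivity, $T_q+T_q^*\succeq0$, and bounds $\|T_q\|_\infty\le\gamma$, written as
\[
\begin{bmatrix}\gamma I&T_q\\T_q^*&\gamma I\end{bmatrix}\succeq0 .
\]
It also covers the robust performance condition $|W_1S|+|W_2T|\le1$ of \cite{dft}, in which the sensitivities $S$ and $T$ are affine in $q$. With $X(s)=\left[\begin{smallmatrix}0&s\\\bar s&0\end{smallmatrix}\right]$, that condition reads
\[
I_4-X(W_1S)\otimes I_2-I_2\otimes X(W_2T)\succeq0 .
\]
Several LMIs are combined block-diagonally. In these examples $n$ is at most proportional to the total order of the plant and weights, plus the response horizon.

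\section{Main Results}
\begin{theorem}[Order Bound]\label{thm:main}
Let the data have size $(n,m,\kappa)$, and suppose that some $q_0\in H^2$ with $\|q_0\|_2\le\kappa$ satisfies \eqref{eq:spec}. For every $\eps\in(0,1/2]$ there is a real, stable, rational $q_\eps$ of order at most
\begin{equation}\label{eq:order}
(n+m)^C\log^4(\kappa/\eps)
\end{equation}
such that $F(z,q_\eps(z))\succeq-\eps I$ on $\T$ and $J_i(q_\eps)\le\eps$ for all $i\ge1$.
\end{theorem}

The theorem needs no strict feasibility, no smoothness of $q_0$ and no genericity. Lightly damped poles enter only through $\log\kappa$. Strict feasibility removes the constraint violation.

\begin{corollary}[Exact Feasibility]\label{cor:exact}
Suppose in addition that some $q_s$ with $\|q_s\|_2\le\kappa$ satisfies $F(z,q_s)\succeq I/\kappa$ and $J_i(q_s)\le-1/\kappa$ for $i\ge1$. Then some real, stable, rational $q_\eps$ of order at most \eqref{eq:order} satisfies \eqref{eq:spec} exactly and has $J_0(q_\eps)\le J_0(q_0)+\eps$.
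\end{corollary}
\begin{IEEEproof}
We have $|J_0|\le4\kappa^3$ on the ball $\|q\|_2\le\kappa$. Put $\lambda=\eps/(16\kappa^3)$ and $q_1=(1-\lambda)q_0+\lambda q_s$. Then $J_0(q_1)\le J_0(q_0)+\eps/2$, and $q_1$ satisfies \eqref{eq:spec} with margin $\eps'=\lambda/\kappa$. Apply Theorem~\ref{thm:main} to $q_1$, with tolerance $\eps'$ and constraints $F-\eps'I$, $J_i+\eps'$ and $J_0-J_0(q_1)$. These data have size $(n,m,5\kappa^3)$.
\end{IEEEproof}

In particular, fix a strictly feasible problem with $a_0>0$ on $\T$, so that an optimal $q_0$ exists. The best feasible controller of order $r$ then has optimality gap $O(\exp(-cr^{1/4}))$ for some $c>0$.

The proof of Theorem~\ref{thm:main} has three steps. Section~\ref{sec:pen} replaces the constraints by an algebraic penalty, whose minimizer $q$ is tied on $\T$ to a second analytic function $p$. Section~\ref{sec:zeros} uses the monotonicity of this relation to bound winding numbers. Section~\ref{sec:rat} solves the relation for $\bar q$, continues the solution into $\D$, and counts its branch points with the winding bound.

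Throughout the proof, $L=\log(\kappa/\eps)>1$, and we abbreviate
\[
\nu=(n+m)^C,\qquad E=e^{\nu L}.
\]
The absolute constant inside $\nu$ and $E$ may change from one occurrence to the next. In each statement, the constants in the conclusion depend only on those in the hypotheses. A polynomial in $z$, $z^{-1}$ and a bounded number of other variables is \emph{tame} if its degree is at most $\nu$ and its coefficients have modulus at most $E$.

\section{A Penalized Problem}\label{sec:pen}
\subsection{Optimality Conditions}
Let $\Lambda=(n+m)\kappa$ and $\mu=(\eps/\Lambda^{C_0})^8$, where $C_0$ is a sufficiently large absolute constant. Thus $\mu\ge1/E$. Exponents in the expressions $\Lambda^C$ below do not depend on $C_0$. For Hermitian $F$ define
\[
h(F)=\min_{\tau>\viol(F)}\big\{\tau-\mu\log\tau-\mu\log\det(F+\tau I)\big\}.
\]
This is a partial minimum of a jointly convex function, so $h$ is convex. The minimizing $\tau$ solves
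\begin{equation}\label{eq:secular}
\mu/\tau+\mu\Tr(F+\tau I)^{-1}=1 .
\end{equation}
Implicit differentiation shows that $\tau$ is real-analytic in $F$ and $1$-Lipschitz for the operator norm. The gradient of $h$ is $-\mu(F+\tau I)^{-1}$. The least of the $m+1$ numbers $\tau$ and $\tau+\lambda_k(F)$ is $\tau-\viol(F)$, so \eqref{eq:secular} gives
\begin{equation}\label{eq:gap}
\mu\le\tau-\viol(F)\le(m+1)\mu .
\end{equation}
Using $\log\mu\le\log s\le s$ for $s\ge\mu$, we obtain
\begin{equation}\label{eq:h}
-\Lambda^C\mu(1+\|F\|)\le h(F)-\viol(F)\le\Lambda^C\sqrt\mu .
\end{equation}

Let $\cJ$ be the closed convex hull of the $J_i$ with $i\ge1$, the zero functional, and $q\mapsto\|q\|_2^2-\kappa^2$. It is a compact subset of a finite-dimensional space. The functional
\[
\Phi(q)=\int h(F(z,q(z)))+\mu\|q\|_2^2+\max_{J\in\cJ}J(q)
\]
is continuous and strongly convex on $H^2$. Until the end of Section~\ref{sec:rat}, $q$ denotes its unique minimizer. It is real, because $\Phi$ is invariant under $q(z)\mapsto\overline{q(\bar z)}$. We write $\tau(z,\xi)$ for the minimizing $\tau$ at $F=F(z,\xi)$.

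\begin{lemma}[Optimality]\label{lem:opt}
We have $\|q\|_2\le2\kappa$ and
\begin{equation}\label{eq:small}
\int\viol(F(z,q))\le\Lambda^C\sqrt\mu,\qquad \sup_{i\ge1}J_i(q)\le\Lambda^C\sqrt\mu .
\end{equation}
There is $J\in\cJ$, with coefficients $a$ and $b$, such that for
\begin{equation}\label{eq:rho}
\begin{split}
\rho(z,\xi)={}&-\mu\Tr\big[(F(z,\xi)+\tau(z,\xi)I)^{-1}F_1(z)\big]\\
&+(\mu+a(z))\bar\xi+b(z)
\end{split}
\end{equation}
the function $p(z)=\rho(z,q(z))$ on $\T$ belongs to $zH^2$. Moreover,
\begin{equation}\label{eq:mono}
\Re\big[(\rho(z,\xi)-\rho(z,\xi'))(\xi-\xi')\big]\ge\mu|\xi-\xi'|^2 ,
\end{equation}
and $\|q'\|_2,\|p'\|_2\le E$. On $\overline\D$, both $q$ and $p$ are bounded by $E$ and are $\frac12$-H\"older with constant $E$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:h} and $\Phi(q)\le\Phi(q_0)$,
\[
\int\viol(F(z,q))+\max_{J\in\cJ}J(q)\le\Lambda^C\sqrt\mu\,(1+\|q\|_2).
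\]
Both terms on the left are nonnegative, and the second is at least $\|q\|_2^2-\kappa^2$. For large $C_0$ this gives $\|q\|_2\le2\kappa$, and then \eqref{eq:small}.

Since $\cJ$ is compact and convex, every subgradient of $\max_{\cJ}J$ at $q$ is the gradient of some $J\in\cJ$. Hence, for some $J\in\cJ$, the function $q$ is a stationary point of $\int\varphi(z,q)$, where
\[
\varphi(z,\xi)=h(F(z,\xi))+(\mu+a)|\xi|^2+2\Re(b\xi).
\]
Now $\rho=\partial\varphi/\partial\xi$, so $\Re\int pf=0$ for all $f\in H^2$. This means $p\in zH^2$. Inequality \eqref{eq:mono} holds because $\varphi-\mu|\xi|^2$ is convex in $\xi$.

By Bernstein's inequality the data are $\Lambda^C$-Lipschitz on $\T$. Together with \eqref{eq:gap}, this gives
\begin{equation}\label{eq:lip}
|\rho(z,\xi)-\rho(z',\xi')|\le E\big(|\xi-\xi'|+(1+|\xi|)|z-z'|\big).
\end{equation}
Let $q^t(z)=q(e^{jt}z)$, and define $p^t$ likewise. Then $\int(p^t-p)(q^t-q)=0$, because the integrand lies in $zH^1$. Split
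\[
p^t-p=[\rho(z,q^t)-\rho(z,q)]+[\rho(e^{jt}z,q^t)-\rho(z,q^t)].
\]
By \eqref{eq:mono} and \eqref{eq:lip}, $\mu\|q^t-q\|_2^2\le E|t|\,\|q^t-q\|_2$. Thus $\|q'\|_2\le E$, and \eqref{eq:lip} gives $\|p'\|_2\le E$. The last assertion follows from the Cauchy--Schwarz inequality applied to the Taylor series.
\end{IEEEproof}

\subsection{Algebraic Form}
We now treat $\bar\xi$ and $\tau$ as independent complex variables $v$ and $\tau$. Put
\begin{align*}
P&=\det\big(F_0(z)+\xi F_1(z)+vF_1(1/z)^{\top}+\tau I\big),\\
\sigma&=\tau P-\mu\,\partial_\tau(\tau P),\qquad \cD=\omega P .
\end{align*}
For a polynomial $G(z,\xi,v,\tau)$, $z\in\T$ and $\xi\in\C$, write
\[
G\langle z,\xi\rangle=G(z,\xi,\bar\xi,\tau(z,\xi)).
\]
The polynomials $\sigma$ and $\cD$ are tame. The total degree of $\sigma$ in $(\xi,v,\tau)$ is $m+1$, and its coefficient of $\tau^{m+1}$ is $1$. By \eqref{eq:secular} and \eqref{eq:gap},
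\begin{equation}\label{eq:margins}
\sigma\langle z,\xi\rangle=0,\quad
(\partial_\tau\sigma)\langle z,\xi\rangle\ge\frac{\mu^m}{m+1},\quad
\cD\langle z,\xi\rangle\ge\frac{\mu^m}{\kappa}.
\end{equation}
For the middle inequality, note that at these points $\partial_\tau\sigma=\mu\tau P\,(\tau^{-2}+\Tr(F+\tau I)^{-2})$, and apply Cauchy--Schwarz to \eqref{eq:secular}. Finally, Cramer's rule in \eqref{eq:rho} gives a tame polynomial $\cN$ with
\begin{equation}\label{eq:ND}
\rho(z,\xi)=\cN\langle z,\xi\rangle/\cD\langle z,\xi\rangle .
\end{equation}
None of these degrees depends on $\eps$.

\section{Winding Number Analysis}\label{sec:zeros}
We need one algebraic lemma and one analytic lemma. Let $f_1,\dots,f_k$, with $k\le3$, be tame polynomials in unknowns $x_1,\dots,x_k$ and in parameters that include $z$. We call them a \emph{monic system} if, for some graded lexicographic order on the monomials in $x$, the leading term of each $f_i$ is $x_i^{d_i}$ with $d_i\ge1$.

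\begin{lemma}[Elimination]\label{lem:elim}
For all parameter values with $z\ne0$, a monic system has $\prod d_i$ solutions $x$, counted with multiplicity. If $G$ is tame, then $\prod_x(s-G(x))$ is a tame polynomial in $s$ and the parameters.
\end{lemma}
\begin{IEEEproof}
We use two standard facts \cite{clo1,clo2}. First, polynomials with pairwise coprime leading monomials form a Gr\"obner basis. The monomials $x^e$ with $e_i<d_i$ are therefore a basis of the quotient algebra. Second, the characteristic polynomial of multiplication by $G$ on this algebra is $\prod_x(s-G(x))$.

To find the matrix of this multiplication, reduce $Gx^e$ by the $f_i$, treating the monomials in decreasing order. There are at most $\nu$ steps. Each step raises the degree in the parameters by at most $\nu$, and multiplies the sum of the moduli of the coefficients by at most $E$. The entries are thus tame. The matrix has size at most $\nu$, so its characteristic polynomial is tame.
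\end{IEEEproof}

The second lemma says that an analytic function cannot wind far backwards. Let $\Gamma\subset\T$ be an open arc of length less than $1$, and put $\Omega=\{rz:z\in\Gamma,\ \frac12<r<1\}$. Let $\Gamma_t$ be the set of points of $\Gamma$ at angular distance at least $t$ from both ends.

\begin{lemma}[One-Sided Bound]\label{lem:back}
Let $t\ge1/E$. Let $f$ be analytic on $\Omega$ and continuous on $\Omega\cup\Gamma$, with $|f|\le E$. Suppose that $|f|\ge1/E$ on $\Gamma$, and that $f$ is $\frac12$-H\"older with constant $E$ on $\Gamma_{t/2}$. Then $[\arg f]_{\Gamma_t}\ge-\nu L^2$.
\end{lemma}
\begin{IEEEproof}
Let $\ell=\log|f|$ on $\Gamma$ and $\ell=0$ on $\T\setminus\Gamma$. Let $O$ be the outer function with boundary modulus $e^\ell$ and $O(0)>0$. We have $|\ell|\le\nu L$, and $\ell$ is $\frac12$-H\"older with constant $E$ on $\Gamma_{t/2}$. So $\log O$ is continuous up to $\Gamma_t$, where the conjugate function formula gives
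\[
|\arg O(e^{j\theta})|\le C\int_0^\pi\frac{|\ell(\theta+s)-\ell(\theta-s)|}{s}\,ds\le\nu L^2 .
\]
Here we used the H\"older bound for $s<1/E$ and the uniform bound otherwise.

The function $U=\log|f/O|$ is subharmonic on $\Omega$, is at most $\nu L$, and tends to $0$ on $\Gamma$. In particular, $f/O$ extends analytically across $\Gamma$ by reflection. Let $\delta(\theta)$ be the angular distance from $e^{j\theta}\in\Gamma$ to the ends of $\Gamma$. Comparison with harmonic measure in $\D\cap\{|z-e^{j\theta}|<\delta(\theta)/2\}$ gives $U(re^{j\theta})\le\nu L(1-r)/\delta(\theta)$ for $r$ near $1$. By the Cauchy--Riemann equations,
\[
\partial_\theta\arg(f/O)=\partial_rU\ge-\nu L/\delta(\theta)\quad\text{on }\Gamma .
\]
Integrate over $\Gamma_t$ and add $[\arg O]_{\Gamma_t}$.
\end{IEEEproof}

\begin{theorem}[B\'ezout Bound]\label{thm:bezout}
Let $G(z,\xi,v,\tau)$ be tame, with $|G\langle z,q(z)\rangle|\ge1/E$ on $\T$. Then the winding number of $z\mapsto G\langle z,q(z)\rangle$ has modulus at most $\nu L^2$.
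\end{theorem}
\begin{IEEEproof}
Take $d=1+\deg G$, and choose $\delta\ge1/E$ with $\delta|q|^d\le\frac12|G\langle z,q\rangle|$ on $\T$. Replacing $G$ by $\xi^d+G/\delta$ preserves the hypotheses and the winding number. Form $G^\sharp$ by conjugating the coefficients of $G$, inverting $z$, and exchanging $\xi$ with $v$. Put $g(z,\xi)=G\langle z,\xi\rangle$, so that $\bar g=G^\sharp\langle z,\xi\rangle$. Then $(G,G^\sharp,\sigma)$ is a monic system in $(\xi,v,\tau)$, with $\tau$ ranked first.

\textit{Step 1: Elementary paths.} Call a path in $\T\times\C$ \emph{elementary} if $z$ is fixed and $\xi$ runs over a segment or a circle, or if $\xi$ is fixed and $z$ runs over an arc. Such a path has a rational parameter $s$, after omitting at most one point. The analytic arc $(s,\tau)$ lies on one irreducible component of the plane curve $\sigma=0$. By B\'ezout's theorem, $G-G^\sharp$ vanishes on this arc either identically or at most $\nu$ times. Hence $\arg g$ changes by at most $\nu$ along any elementary path on which $g\ne0$.

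\textit{Step 2: The zeros of $g$.} Apply Lemma~\ref{lem:elim} to each of the three coordinates and multiply the results. This gives a tame polynomial $R(z,s)$, monic in $s$, whose roots include all coordinates of all solutions of the system. The number of its distinct roots is constant outside a set of at most $\nu$ points $z$. Indeed, it can drop only at zeros of a largest minor, not identically zero, of the Sylvester matrix of $R$ and $\partial_sR$.

Cut the annulus $\frac12<|z|<2$ along the rays through these points and along seven equally spaced rays. In each open sector the distinct roots are analytic functions $r_1,r_2,\dots$, bounded by $E$ and nowhere equal to each other. Let $\Gamma$ be the arc of $\T$ in one sector.

If $z\in\Gamma$ and $g(z,\xi)=0$, then $\xi=r_i(z)$ for some triple $(i,k,l)$ with
\[
r_k(z)=\overline{r_i(z)},\quad r_l(z)=\tau(z,r_i(z)),\quad g(z,r_i(z))=0 .
\]
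For a fixed triple these equations are real-analytic on $\Gamma$. They hold either everywhere or on a discrete set. In the first case we call $r_i$ a \emph{strand}. The zero set $Z$ of $g$ in $\Gamma_t\times\C$ thus consists of at most $\nu$ disjoint graphs of strands and finitely many further points.

We now fix $t$. The arcs $\Gamma_t$ omit at most $\nu$ arcs of $\T$, of total length at most $\nu t$. The function $g$ is $E$-Lipschitz in $\xi$ for $|\xi|\le\|q\|_\infty+1$, and $q$ is H\"older. So we can choose $t\ge1/E$ such that, on each omitted arc, freezing $q$ at one of its values changes $g(z,q(z))$ by less than half its modulus. By Step~1, the omitted arcs contribute at most $\nu$ to the winding number.

\textit{Step 3: Winding about one strand.} Let $c=r_i$ be a strand, with triple $(i,k,l)$. Let $\cN_c$ and $\cD_c$ be the values of $\cN$ and $\cD$ at $(z,r_i,r_k,r_l)$. They are analytic and bounded by $E$ in the sector. Define
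\[
f_1=q-c,\qquad f_2=\cD_c\,p-\cN_c .
\]
On $\Gamma$ we have $g(z,c)=0$ and $|g(z,q)|\ge1/E$, so the Lipschitz bound gives $|f_1|\ge1/E$. By \eqref{eq:ND}, $f_2=\cD_c\,(\rho(z,q)-\rho(z,c))$ on $\Gamma$. Then \eqref{eq:mono} and \eqref{eq:margins} give
\begin{equation}\label{eq:product}
\Re(f_1f_2)\ge\mu\,\cD_c|f_1|^2>0,
\end{equation}
and hence $|f_2|\ge1/E$. Both functions are H\"older with constant $E$ on $\Gamma_{t/2}$, by Lemma~\ref{lem:opt} and Cauchy's estimates in the sector.

By Lemma~\ref{lem:back}, each of $[\arg f_1]_{\Gamma_t}$ and $[\arg f_2]_{\Gamma_t}$ is at least $-\nu L^2$. By \eqref{eq:product}, their sum is less than $\pi$. Therefore
\begin{equation}\label{eq:strand}
\big|[\arg(q-c)]_{\Gamma_t}\big|\le\nu L^2 .
\end{equation}

\textit{Step 4: Summing over strands.} Let $e_c$ be the winding number of $g(z,\cdot)$ on a small circle about $c(z)$. It is independent of $z\in\Gamma_t$, since a thin tube about the strand contains no other zeros. By Step~1, $|e_c|\le\nu$.

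The complement of the strands in $\Gamma_t\times\C$ is a trivial bundle of punctured planes. Deleting finitely many points from this three-dimensional manifold does not change its fundamental group. The small circles therefore generate the first homology of $(\Gamma_t\times\C)\setminus Z$, and
\[
g(z,\xi)\prod_c(\xi-c(z))^{-e_c}
\]
has a single-valued continuous argument there.

Let $z_1,z_2$ be the ends of $\Gamma_t$. Join $(z_1,q(z_1))$ to $(z_2,q(z_2))$ by three elementary paths, through $(z_1,\xi_\infty)$ and $(z_2,\xi_\infty)$. Choose $\xi_\infty$ larger in modulus than all zeros, and such that the two segments miss $Z$. Along this route $\arg g$ changes by at most $\nu$, and each $\arg(\xi-c)$ by at most $3\pi$. Comparing it with the graph of $q$ gives
\[
\big|[\arg g(z,q)]_{\Gamma_t}\big|\le\nu+\sum_c|e_c|\Big(3\pi+\big|[\arg(q-c)]_{\Gamma_t}\big|\Big).
\]
By \eqref{eq:strand} this is at most $\nu L^2$. Summing over the at most $\nu$ sectors completes the proof.
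\end{IEEEproof}

\section{Rational Approximation}\label{sec:rat}
On $\T$, the pair $x_0(z)=(\overline{q(z)},\tau(z,q(z)))$ solves the equations $\sigma=0$ and $\cN-p\cD=0$ in $(v,\tau)$, with $\xi=q(z)$. Their coefficients are analytic for $0<|z|<1$. We perturb these equations slightly, so that all solutions stay bounded and the branch points can be counted.

\begin{lemma}[Reflection]\label{lem:reflect}
There are $y\in[1/E,1/4]$ and a function $v$, continuous for $1-y<|z|\le1$ and analytic inside, with $|v-\bar q|\le\mu/2$ on $\T$ and the following property. At most $\nu L^2$ rays cut the annulus $\frac12<|z|<1-\frac y2$ into sectors, to each of which $v$ continues analytically with $|v|\le E$.
\end{lemma}
\begin{IEEEproof}
Let $d\le\nu$ exceed the degrees of $\sigma$, $\cN$ and $\cD$. For a small $\beta\ge1/E$, to be chosen, consider
\begin{equation}\label{eq:system}
\tau^d+\sigma/\beta=\eta,\qquad v^d+(\cN-\chi\cD)/\beta=\eta .
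\end{equation}
This is a monic system in $(v,\tau)$, with parameters $(z,\xi,\chi,\eta)$. We use it with $\xi=q(z)$, $\chi=p(z)$ and $|\eta|\le1$.

\textit{Step 1: A branch near $\T$.} For $z\in\T$, the Jacobian determinant of $(\sigma,\cN-p\cD)$ in $(v,\tau)$ at $x_0(z)$ equals
\[
\pm\,\partial_\tau\sigma\cdot\cD\cdot\partial\rho/\partial\bar\xi ,
\]
as one sees by eliminating $\tau$ through $\sigma=0$. The last factor is a quarter of the Laplacian of $\varphi$ in $\xi$, so it is at least $\mu$. By \eqref{eq:margins}, the inverse Jacobian matrix has norm at most $E$.

Multiplied by $\beta$, the system \eqref{eq:system} is the unperturbed one plus $\beta(\tau^d-\eta,v^d-\eta)$. On the unit ball about $x_0$, this term and its first derivatives are at most $E\beta$. On that ball the unperturbed system has second derivatives at most $E$, and its coefficients are $\frac12$-H\"older in $z$ with constant $E$. These bounds do not depend on $\beta$.

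The contraction mapping theorem now gives $\varrho,y,\beta\ge1/E$, with $y\le1/4$, such that the following holds for all $|\eta|\le1$. For $1-y\le|z|\le1$, the system has exactly one solution within $\varrho$ of $x_0(z/|z|)$. This solution is simple and lies within $\varrho/2$ of that point, and within $\mu/2$ of it if $z\in\T$. It is therefore continuous in $z$, and analytic for $|z|<1$. Let $v(z)$ be its first coordinate.

\textit{Step 2: The discriminant.} Let $\Delta(z,\xi,\chi,\eta)$ be the product of the Jacobian determinants of \eqref{eq:system} over its $d^2$ solutions. It is tame by Lemma~\ref{lem:elim}. As $\eta\to\infty$ with the other parameters fixed, every solution has $v^d\sim\eta$ and $\tau^d\sim\eta$, and its Jacobian is asymptotic to $\pm d^2(v\tau)^{d-1}$. Hence $\Delta$ has degree $K=2d(d-1)$ in $\eta$, with leading coefficient of modulus $d^{2d^2}\ge1$. Choose $k\le\nu$ to clear the negative powers of $z$, and put
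\[
f_\eta(z)=z^k\Delta(z,q(z),p(z),\eta).
\]
This function is analytic in $\D$ and continuous on $\overline\D$. By Lemma~\ref{lem:opt}, the curve $f_\eta(\T)$ has length at most $E$.

For $\frac12\le|z|\le1$, Lemma~\ref{lem:elim} shows that all solutions of \eqref{eq:system} are bounded by $E$. Where $f_\eta\ne0$ they are simple, and so form an unbranched covering. Thus $v$ continues to every sector free of zeros of $f_\eta$. It remains to find $\eta$ for which $f_\eta$ has at most $\nu L^2$ zeros in $|z|\le r_1:=1-y/2$.

\textit{Step 3: Counting its zeros.} Theorem~\ref{thm:bezout} needs a lower bound on $\T$, which we obtain by a random shift. Let $\eta$ and $\eta'$ be independent and uniform on the discs about $0$ of radii $1$ and $\beta'$. We have $\mathbb E|\eta-s|^{-1}\le2$ for every $s\in\C$. Factoring $\Delta$ in $\eta$ and applying H\"older's inequality gives
\[
\mathbb E|f_\eta(z)|^{-1/K}\le2^{k+1}\qquad(|z|\ge\tfrac12).
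\]
The mean of $\big|\log|1-s|\big|$ over $|s|\le x$ is at most $2x$ for $x\le\frac12$, and at most $C+\log^+x$ otherwise. In both cases it is at most $CKx^{1/K}$. Hence
\[
\mathbb E\,\big|\log|1-\eta'/f_\eta(z)|\big|\le CK2^{k}\beta'^{1/K}\le y/100
\]
for a suitable $\beta'\ge1/E$. Put $r_2=1-y/4$. By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:means}
\sum_{i=1,2}\int\big|\log|f_\eta(r_iz)-\eta'|-\log|f_\eta(r_iz)|\big|\le\frac y4 .
\end{equation}
The $s$-neighborhood of $f_\eta(\T)$ has area at most $2sE+\pi s^2$. For a suitable $s\ge1/E$, it follows that $|f_\eta-\eta'|\ge s$ on $\T$ with probability at least $\frac12$. Fix $(\eta,\eta')$ with both properties.

Let $k'$ be the degree of $\Delta$ in $\chi$. By \eqref{eq:ND}, there is a tame $G$ with
\[
\cD\langle z,q\rangle^{k'}(f_\eta-\eta')=G\langle z,q\rangle\quad\text{on }\T .
\]
The first factor is positive and at least $1/E$. By Theorem~\ref{thm:bezout} and the argument principle, $f_\eta-\eta'$ has at most $\nu L^2$ zeros in $\D$.

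Let $N$ be the number of zeros of $f_\eta$ in $|z|\le r_1$. Apply Jensen's formula between the radii $r_1$ and $r_2$ to both $f_\eta$ and $f_\eta-\eta'$. With \eqref{eq:means}, this gives
\[
N\log(r_2/r_1)\le\nu L^2\log(r_2/r_1)+y/4 .
\]
Since $\log(r_2/r_1)\ge y/4$, we conclude that $N\le\nu L^2+1$.
\end{IEEEproof}

\begin{lemma}[Pole Clustering]\label{lem:rat}
There is a real, stable, rational $\hat q$ of order at most $\nu L^4$ with $\|q-\hat q\|_2\le\mu$.
\end{lemma}
\begin{IEEEproof}
Let $r=1-3y/4$. The part of $v$ with strictly negative powers of $z$ is
\[
v_-(z)=\frac1{2\pi j}\oint_{|\zeta|=r}\frac{v(\zeta)\,d\zeta}{z-\zeta},\qquad z\in\T .
\]
In each sector of Lemma~\ref{lem:reflect}, Cauchy's theorem for bounded analytic functions moves the arc of integration onto the two radial sides and the inner arc. Thus $v_-(z)=\int(z-\zeta)^{-1}d\lambda(\zeta)$ for a complex measure $\lambda$ of total variation at most $E$. It is carried by the circle $|\zeta|=\frac12$ and by at most $\nu L^2$ radial segments in $\frac12\le|\zeta|\le r$.

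Each segment is covered by $C\log(1/y)\le\nu L$ discs of the form $|\zeta-\zeta_i|\le(1-|\zeta_i|)/2$, centered on the segment. The circle needs only $C$ such discs. Partition $\lambda$ among these $\nu L^3$ discs. On the $i$th disc,
\[
\frac1{z-\zeta}=\sum_{l\ge0}\frac{(\zeta-\zeta_i)^l}{(z-\zeta_i)^{l+1}},
\]
with ratio at most $\frac12$ for $z\in\T$. Keeping $\nu L$ terms gives a rational function $V$ of order at most $\nu L^4$, with all poles in $\D$ and $|V-v_-|\le\mu/2$ on $\T$.

The strictly negative part of $\bar q$ is $\bar q-\overline{q(0)}$, and it is within $\mu/2$ of $v_-$ in $L^2$. So the stable function $\tilde q(z)=q(0)+\overline{V(1/\bar z)}$ is within $\mu$ of $q$. Since $q$ is real, so is the distance bound inherited by the real function $\hat q(z)=\frac12\big(\tilde q(z)+\overline{\tilde q(\bar z)}\big)$, whose order is at most twice that of $V$.
\end{IEEEproof}

It remains to convert a small mean violation into a small uniform one.

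\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $s=\mu^{1/4}$ and let $\mathcal P$ be convolution with the Poisson kernel at radius $1-s$. Define
\[
q_\eps(z)=(\mathcal P\hat q)(z)=\hat q((1-s)z).
\]
It is real and stable, has order at most $\nu L^4$, and satisfies $\|q_\eps-\mathcal Pq\|_\infty\le\mu/\sqrt s$.

The Poisson kernel is at most $2/s$. Its product with the angle $\theta\in[-\pi,\pi]$ has $L^2$ norm at most $C\sqrt s$. So, for $\Lambda^C$-Lipschitz $\psi$ and $f\in L^2$,
\begin{equation}\label{eq:comm}
\|\mathcal P(\psi f)-\psi\,\mathcal Pf\|_\infty\le\Lambda^C\sqrt s\,\|f\|_2 .
\end{equation}
With \eqref{eq:small}, this gives everywhere on $\T$
\[
F(z,\mathcal Pq)\succeq\mathcal P[F(\cdot,q)]-\Lambda^C\sqrt s\,I\succeq-\Lambda^C\Big(\frac{\sqrt\mu}s+\sqrt s\Big)I .
\]
Next, $|\mathcal Pq|^2\le\mathcal P|q|^2$ and $a_i\ge0$. Using the symmetry of $\mathcal P$, and then \eqref{eq:comm} with $f=1$,
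\begin{align*}
J_i(\mathcal Pq)&\le\int\big((\mathcal Pa_i)|q|^2+2\Re((\mathcal Pb_i)q)\big)+c_i\\
&\le J_i(q)+\Lambda^C\sqrt s .
\end{align*}
Hence $q_\eps$ violates each constraint by at most $\Lambda^C\mu^{1/8}=\eps\Lambda^{C-C_0}$. This is at most $\eps$ once $C_0\ge C$.
\end{IEEEproof}

\section{Lower Bounds}\label{sec:lower}
Two elementary examples show the limits of Theorem~\ref{thm:main}. The first adapts Newman's lower bound for the approximation of $|x|$ \cite{newman}. Consider maximizing the Markov parameter $q'(0)$ subject to the two passivity constraints $|\Re q|\le1$ on $\T$. This is a strictly feasible instance of Problem~\ref{prob}. The function $\frac4\pi\arctan z$ is feasible and attains the value $4/\pi$.

\begin{proposition}
Let $q$ be real, stable, rational of order $r$ and feasible, with $q'(0)\ge4/\pi-\eps$. Then $r\ge(1-o(1))\log^2(1/\eps)/(4\pi^2)$ as $\eps\to0$. If $q$ is FIR and $\eps\le1/2$, then $r\ge1/(2\pi\sqrt\eps)$.
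\end{proposition}
\begin{IEEEproof}
Write $\Re q(e^{j\theta})=R(\cos\theta)$, with $R$ rational of degree at most $r$. Put $e(x)=2-R(x)+R(-x)\ge0$. Then
\[
\frac4\pi-q'(0)=\frac2\pi\int_0^1\frac{x\,e(x)\,dx}{\sqrt{1-x^2}},\quad\text{so}\quad\int_0^1x\,e(x)\,dx\le2\eps .
\]
If $q$ is FIR, Bernstein's inequality gives $e\ge1$ on $[0,1/(\pi r)]$. The second claim follows.

In general, $e\le2\sqrt\eps$ on $[\eps^{1/4},1]$ outside a set of $dx/x$-measure at most $1$. Let $f=(1+\eps+R)/(1+\eps-R)$. For small $\eps$, the ratio $f(x)/f(-x)$ is at least $1/(9\eps)$ where $e\le2\sqrt\eps$, and at least $\eps^2/9$ everywhere. Thus
\[
\int_{\eps^{1/4}}^1\log\frac{f(x)}{f(-x)}\,\frac{dx}x\ge\Big(\frac14-o(1)\Big)\log^2\frac1\eps .
\]
The function $f$ has at most $2r$ zeros and poles $\zeta$ in total. Each contributes at most
\[
\int_0^\infty\log\Big|\frac{x+|\zeta|}{x-|\zeta|}\Big|\,\frac{dx}x\le\frac{\pi^2}2
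\]
to the left side, which proves the first claim.
\end{IEEEproof}

The second example has $k$ scalar parameters $q_1,\dots,q_k$. It uses repeated angle doubling, a device related to the one in \cite{bental}. Put $x_0=\cos\theta$ and $x_l=\Re q_l$. Impose $\sum_{l=1}^k24^{-l}\int x_l\le0$ and
\[
\begin{bmatrix}1+x_l&x_{l-1}\\x_{l-1}&1/2\end{bmatrix}\succeq0,\qquad 1-x_l\ge0\qquad(1\le l\le k).
\]
Here $n=1$ and $m=3k$, and $q_l=z^{2^l}$ is feasible.

\begin{proposition}
If stable rational $q_1,\dots,q_k$ meet these constraints to within $\eps=24^{-k}/40$, then $q_k$ has order at least $2^{k-1}$.
\end{proposition}
\begin{IEEEproof}
The relaxed LMIs give $|x_l|\le1+\eps$ and $x_l\ge2x_{l-1}^2-1-7\eps$. So $e_l=x_l-\cos2^l\theta$ satisfies $e_l\ge-6|e_{l-1}|-7\eps$, and therefore $|e_l|\le e_l+12|e_{l-1}|+14\eps$. For $S=\sum_l24^{-l}\int|e_l|$ we get $S\le\eps+S/2+\eps$. Hence $\int|e_k|\le1/10$.

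It follows that $x_k$ attains the sign of $\cos2^k\theta$ on more than five sixths of the $2^{k+1}$ arcs where that sign is constant. So $x_k$ changes sign at least $\frac23\,2^{k+1}$ times. The real part of a function of order $r$ changes sign at most $2r$ times on $\T$.
\end{IEEEproof}

\section{Conclusion}
For a single loop, the irrationality of optimal multiobjective controllers costs few states. Every strictly feasible combination of the specifications in Problem~\ref{prob} can be met, to within $\eps$ of any achievable cost, with $O(\log^4(1/\eps))$ states. The reason is that convexity makes the primal and dual solutions wind in opposite senses about any strand, while analyticity keeps either from winding far backwards.

Three questions are not settled here. The best exponent lies between $2$ and $4$. The proof shows that suitable poles exist, but it does not give an algorithm that finds them in time polynomial in $\log(1/\eps)$. Finally, the winding argument needs a scalar parameter. We do not know whether a polylogarithmic bound holds for every fixed number of loops and arbitrarily many specifications.

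\end{document}
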